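\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{them}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Otriv}{\mathcal{O}_{\mathsf{triv}}}
\newcommand{\Spt}{\mathsf{Sp}}
\newcommand{\Sseq}{\mathsf{Sseq}}
\newcommand{\RMod}{\mathsf{RMod}_{\mathcal{O}}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\B}{\mathsf{Bar}}
\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\TQ}{\mathsf{TQ}}
\newcommand{\fib}{\mathrm{fib}}
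\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\epsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oF}{\otimes_{\mathcal{F}}}

\begin{document}

\title{Poincar\'e/Koszul Duality for Nilpotent Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amabel proved that the Koszul duality arrow of a connective operad is an equivalence for $0$-connected algebras and uniformly bounded below right modules. We determine exactly which connective algebras in spectra satisfy this conclusion. Over a field, we determine all such algebras. Under a finiteness condition satisfied by the little disks operads and by compact framed manifolds, we show that duality holds whenever $\pi_0$ acts nilpotently on each homotopy group, and that this too is optimal. It follows that a conjecture of Schonsheck on $\TQ$-completion holds for these operads. We show that it fails for general operads.
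\end{abstract}

\tableofcontents

\section{Introduction}
This paper asks for which algebras Poincar\'e/Koszul duality holds. Let $\cO$ be a reduced, nonunital operad in spectra, $M$ a right $\cO$-module, and $A$ an $\cO$-algebra in a stable symmetric monoidal $\infty$-category $\cV$. Building on the work of Ayala and Francis on the little disks operad \cite{PKD}, Amabel \cite{Amabel} constructs a \emph{Koszul duality arrow}
\[\kappa_M\colon\int_MA\longrightarrow\int^{\B_\cO M}\B_\cO A\]
from factorization homology to factorization cohomology. Her main theorem \cite[Cor.~6.6]{Amabel} says that $\kappa_M$ is an equivalence if $\cO$ is connective, $M$ is uniformly bounded below, and $A$ is $0$-connected. The last hypothesis excludes every algebra with $\pi_0A\neq0$. We replace it by a condition that is necessary as well as sufficient.

By an \emph{operation} we mean an element of $\pi_0\cO(k)$ with $k\geq2$. The operations let $\pi_0A$ act on each $\pi_iA$. We call a connective algebra \emph{$\pi_*$-nilpotent} if each of these actions is nilpotent. We call it \emph{nearly abelian} if, for some $w$, every tensor product of $w$ operations induces the zero map into $(\pi_0A)^{\otimes w}$. Over a field, this just says that all operations vanish on $\pi_0A$. Following Calaque, Campos and Nuiten \cite{CCN}, a connective operad is \emph{splendid} if the connectivity of $\B\cO(n)$ tends to infinity with $n$. Likewise, we call a uniformly bounded below module splendid if the connectivity of $(\B_\cO M)(n)$ tends to infinity. The operads $\cE_n$ are splendid, and so are the modules associated to interiors of compact framed manifolds.

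\begin{them}[Main Theorem]
Let $\cO$ be a connective operad in $\Spt$, and let $\cV$ have a left complete t-structure compatible with its tensor product. Let $A$ be a connective $\cO$-algebra in $\cV$.
\begin{enumerate}[(1)]
\item If $A$ is $\pi_*$-nilpotent and nearly abelian, then $\kappa_M$ is an equivalence for every uniformly bounded below $M$.
\item Suppose $\cO$ is splendid. If $A$ is $\pi_*$-nilpotent, then $\kappa_M$ is an equivalence for every splendid $M$.
\item If $\cV=\Spt$, or more generally $\cV=\Mod_R$ for a connective commutative ring spectrum $R$, then the converses of (1) and (2) hold.
\end{enumerate}
Moreover, if $R$ is a field, an $\cO$-algebra in $\Mod_R$ that is not connective satisfies the conclusion of (1) if and only if it is a trivial algebra.
\end{them}

\noindent This combines Theorems \ref{sufficient}, \ref{necessary} and \ref{field}. Amabel's theorem is the case $\pi_0A=0$ of (1). Part (1) also improves the other hypotheses. For $0$-connected $A$, it is enough that $\cO(n)$ be $(2-n)$-connective for $n\geq2$ and that $M(n)$ be $(c-n)$-connective for a constant $c$ (Corollary \ref{slope}). The bound on $M$ is sharp.

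For $M=\cO$, the question is whether $A$ is complete with respect to topological Quillen homology $\TQ$. Ching and Harper \cite{ChingHarper} proved this for $0$-connected algebras. Schonsheck \cite{SchFib} extended their result to pullbacks of $0$-connected algebras, and conjectured that it holds for every algebra with a principally refined Postnikov tower. We prove the conjecture for connective algebras over splendid operads (Corollary \ref{postnikov}). We also give a two-dimensional counterexample over an operad that is not splendid (Example \ref{counter}).

Heuts \cite{Heuts} disproved the Francis--Gaitsgory conjecture and showed that, with a different category of coalgebras, the unit of Koszul duality is an equivalence exactly on the nilcomplete algebras. This corresponds to $M=\cO$, and it leaves the problem of recognizing such algebras. Our results give a criterion in terms of homotopy groups. The closest earlier criterion we know is that of Campos, Petersen, Robert-Nicoud and Wierstra \cite[\S5]{CPRW}. They treat nonnegatively graded dg algebras over a Koszul operad in characteristic zero that are nilpotent at the chain level.

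For $\cO=\cE_n$, Ayala and Francis \cite{PKD} treat connected algebras and, over a field, Artin algebras and suitable coconnective ones. Matsuoka \cite{Matsuoka} treats positively filtered algebras in a complete filtered category, and Malin \cite[Thm.~3.5.1]{Malin} gives an operadic proof of the filtered form of the duality. For modules in symmetric sequences in place of algebras, see Ching \cite[Prop.~6.1]{ChingBar} and Blans \cite{Blans}.

The proof in \cite{Amabel} filters $M$ by arity. That filtration need not converge when $\pi_0A\neq0$, even for trivial $A$, so we use the Adams filtration of $M$ by trivial modules instead. It computes the fiber of $\kappa_M$ with no hypotheses. We then regard the tensor powers of $A$ as a single additive functor and induct on its Postnikov tower. The model for this step is the work of Bousfield and Kan on nilpotent spaces \cite{BK} and Dwyer's convergence theorem for the Eilenberg--Moore spectral sequence \cite{Dwyer}. The additional point here is an estimate that is uniform over all tensor powers of $A$. It holds because a forest with many vertices is either tall or wide.

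In \S\ref{background} we collect the facts we need about right modules and the arrow $\kappa_M$. In \S\ref{adams} we compute the fiber of $\kappa_M$, and in \S\ref{algebras} we prove the estimate on forests. The main theorem and its consequences are proved in \S\ref{main}. The Appendix specializes to framed manifolds.

\subsection{Notation}
\begin{itemize}
\item $\cV$ is a stable, presentable, symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. $R$ is a connective commutative ring spectrum.
\item Whenever we speak of connectivity in $\cV$, we assume that $\cV$ has a t-structure such that $\cV_{\geq0}$ contains the unit and is closed under $\otimes$, and such that $Z\simeq\lim_d\tau_{\leq d}Z$ for all $Z$. Homotopy objects lie in the heart $\cV^\heartsuit$, and their tensor products are taken there. Unlike \cite{Amabel}, we assume nothing about products in $\cV$.
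\item An object is \emph{$c$-connective} if it lies in $\cV_{\geq c}$, and \emph{connective} if it is $0$-connective. A symmetric sequence is $c$-connective if all its terms are. It is \emph{uniformly bounded below} if it is $c$-connective for some $c$.
\item Operads and right modules are in $\Spt$. Operads satisfy $\cO(0)\simeq0$ and $\cO(1)\simeq\mathbb{S}$. The unit of the composition product is $\Otriv$, and $\ep\colon\cO\to\Otriv$ is the augmentation.
\end{itemize}

\section{Background on Right Modules}\label{background}
We use the framework of \cite[\S2]{Amabel}. The $\infty$-category $\RMod$ is stable, and its limits and colimits are computed aritywise. Factorization homology is the relative composition product $\int_MA=M\circ_\cO A$.

On both modules and algebras, restriction $\ep^*$ has a left adjoint $\ep_!$. Objects in the image of $\ep^*$ are called \emph{trivial}. The objects $\ep_!M=M\circ_\cO\Otriv$ and $\ep_!A=\Otriv\circ_\cO A$ underlie $\B_\cO M$ and $\B_\cO A$. For $S\in\Sseq(\Spt)$ and $V\in\cV$, associativity gives natural equivalences
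\begin{equation}\label{assoc}
\ep_!\ep^*S\simeq S\circ\B\cO,\qquad \int_{\ep^*S}A\simeq S\circ\ep_!A,\qquad \int_M\ep^*V\simeq\ep_!M\circ V.
\end{equation}

By construction of the composition product, $(-)\circ\cO$ is a monad whose underlying functor and structure maps are symmetric monoidal for Day convolution $\otimes$. Hence $\RMod$ inherits Day convolution. The functors $\int_{(-)}A$ and $\ep_!$ on $\RMod$ are geometric realizations of symmetric monoidal, colimit preserving functors, so they have both of these properties.

Let $P_n=\cO^{\otimes n}$ for $n\geq0$. This is the free right module on $\Otriv^{\otimes n}$, which is $\Sigma^\infty_+\Sigma_n$ placed in arity $n$. The mapping spectrum from $P_n$ to $M$ is $M(n)$, and
\[\ep_!P_n\simeq\Otriv^{\otimes n},\qquad\int_{P_n}A\simeq A^{\otimes n}.\]

\begin{lem}\label{hurewicz}
Let $\cO$ be connective and let $M$ be a $c$-connective right module.
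\begin{enumerate}[(1)]
\item $\ep_!M$ is $c$-connective, and $M\to\ep^*\ep_!M$ is surjective on $\pi_c$.
\item If $c=0$, the kernel of $\pi_0M(m)\to\pi_0(\ep_!M)(m)$ is spanned by the composites $P_m\to P_n\to M$ with $n<m$.
\item If $M$ vanishes in arities below $m$, then so does $\ep_!M$, and $M(m)\to(\ep_!M)(m)$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
The terms of the bar complex $M\circ\cO^{\circ\bullet}$ are $c$-connective. So its realization is $c$-connective, with $\pi_c$ the coequalizer of the action and the augmentation $\pi_c(M\circ\cO)\rightrightarrows\pi_cM$. This gives (1) and (2). In case (3), the complex vanishes below arity $m$ and is constant in arity $m$.
\end{proof}

\subsection{Koszul Duality Arrow}
Fix an algebra $A$. The target of $\kappa_M$ is the totalization of the cobar complex $C^\bullet(M)$, where
\begin{equation}\label{cobar}
C^q(M)=\ep_!M\circ(\B\cO)^{\circ q}\circ\ep_!A.
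\end{equation}
The arrow is natural in $M$ \cite[\S5.1]{Amabel}. Apart from this, we use only the following facts, which require no connectivity assumptions. They are \cite[Thm.~6.4]{Amabel} and \cite[Lem.~2.26, Prop.~5.13]{Amabel}, respectively.

\begin{thm}[Amabel]\label{input}
The arrow $\kappa_M$ is an equivalence if $M$ vanishes in all sufficiently large arities. For a symmetric sequence $S$, there is a natural equivalence $\Tot\,C^\bullet(\ep^*S)\simeq S\circ\ep_!A$.
\end{thm}

\begin{cor}\label{trivial module}
The arrow $\kappa_M$ is an equivalence for every trivial module $M=\ep^*S$.
\end{cor}
\begin{proof}
The source and target preserve direct sums as functors of $S$, and $S$ is a sum of sequences concentrated in a single arity.
\end{proof}

\subsection{Forests and Additive Functors}
In this subsection, $\cO$ is connective. Let $\cF\subset\RMod$ be the full subcategory of finite sums of the $P_n$. The $P_n$ are compact projective generators of the connective modules, and $\RMod$ is the stabilization of the connective modules. By \cite[Props.~5.5.8.15, 5.5.8.22]{HTT} and \cite[Cor.~1.4.4.5]{HA}, restriction is therefore an equivalence from colimit preserving functors $\RMod\to\cV$ to additive functors $\cF\to\cV$.

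We write $M\mapsto M\oF Y$ for the extension of an additive functor $Y$. This pairing preserves colimits in each variable. If $M$ is $c$-connective and $Y$ has $e$-connective values, then $M\oF Y$ is $(c+e)$-connective. Writing $A^\otimes$ for the restriction of $\int_{(-)}A$ to $\cF$, we have
\[\int_MA\simeq M\oF A^\otimes.\]

The homotopy category $h\cF$ has morphism groups
\[[P_m,P_n]=\bigoplus_{f\colon\{1,\dots,m\}\twoheadrightarrow\{1,\dots,n\}}\ \bigotimes_{j=1}^n\pi_0\cO(f^{-1}(j)).\]
An operation $\mu$ of arity $k$ is thus a map $P_k\to P_1$, which $A^\otimes$ sends to the structure map $\mu\colon A^{\otimes k}\to A$. By a \emph{forest} we mean a list of $n$ rooted trees, with $m$ numbered leaves in total, in which each vertex is labeled by an operation on its inputs. In particular, each vertex has at least two inputs. A tree may consist of a single edge. Composing and tensoring the labels gives a map $P_m\to P_n$, and these maps span $[P_m,P_n]$.

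Let $J^t$ be the ideal of $h\cF$ spanned by the forests with at least $t$ vertices. Thus $J^1(P_m,P_n)$ is all of $[P_m,P_n]$ if $m>n$, and is zero otherwise. For an additive functor $H\colon h\cF\to\cV^\heartsuit$, let $J^tH(P)\subset H(P)$ be the sum of the images of $H(f)$, over all $f\in J^t$ with target $P$. These are additive subfunctors of $H$, and $J^1$ acts by zero on $J^tH/J^{t+1}H$.

\begin{lem}\label{heart}
Let $H\colon h\cF\to\cV^\heartsuit$ be additive.
\begin{enumerate}[(1)]
\item If $J^1H=0$, then $(-)\oF H$ is the composite of $\ep_!$ with a colimit preserving functor $\Sseq(\Spt)\to\cV$.
\item Suppose $H(P_n)=0$ for $n\leq N$, and $(\ep_!M)(n)$ is $d$-connective for $n>N$. Then $M\oF H$ is $d$-connective.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cF'$ be the analogue of $\cF$ for $\Otriv$. The functor $\ep_!\colon h\cF\to h\cF'$ is full and essentially surjective, with kernel $J^1$. In case (1), we therefore have $H\cong H'\ep_!$ for an additive $H'\colon h\cF'\to\cV^\heartsuit$. The functor $M\mapsto\ep_!M\otimes_{\cF'}H'$ preserves colimits and restricts to $H$, which proves (1).

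There are no nonzero maps $P_m\to P_n$ with $m<n$. So $H$ has a subfunctor $H_{\leq n}$ that agrees with $H$ on $P_m$ for $m\leq n$ and vanishes on the other $P_m$. The sequence $H_{\leq n}$ is eventually constant on each object of $\cF$, and its colimit is $H$. By the proof of (1),
\[M\oF(H_{\leq n}/H_{\leq n-1})\simeq\big((\ep_!M)(n)\otimes H(P_n)\big)_{h\Sigma_n}.\]
In case (2), all these objects are $d$-connective. The claim follows because $\cV_{\geq d}$ is closed under extensions and colimits.
\end{proof}

\section{Adams Filtration on Right Modules}\label{adams}
The goal of this section is to express the fiber of $\kappa_M$ in terms of factorization homology alone. The tower we use is the usual Adams tower of a monad. For the formal properties of such towers, see \cite{Christensen}.

\begin{defn}
For a right module $M$, let $IM=\fib(M\to\ep^*\ep_!M)$. The \emph{Adams filtration} of $M$ is the tower
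\[\cdots\to I^2M\to IM\to M\]
with maps $I(I^sM)\to I^sM$. A map $f$ of right modules is \emph{decomposable} if $\ep_!f$ is null.
\end{defn}

The functor $I$ preserves colimits. If $\cO$ is connective, then $I$ preserves $c$-connective modules, by Lemma \ref{hurewicz}. The map $IM\to M$ is decomposable, since $\ep_!M\to\ep_!\ep^*\ep_!M$ has a retraction. Every map $P_m\to P_n$ with $m\neq n$ is decomposable for arity reasons. Since $\ep_!$ is monoidal, a decomposable map remains so after tensoring with a module.

\begin{thm}\label{fiber}
For every operad $\cO$, right module $M$ and algebra $A$, there is a fiber sequence
\[\lim_s\int_{I^sM}A\longrightarrow\int_MA\xrightarrow{\ \kappa_M\ }\int^{\B_\cO M}\B_\cO A.\]
\end{thm}
\begin{proof}
The functor $\Phi(M)=\fib(\kappa_M)$ is exact. It vanishes on trivial modules by Corollary \ref{trivial module}, so every map in the tower $\Phi(I^sM)$ is an equivalence. Taking limits gives a fiber sequence
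\[\Phi(M)\to\lim_s\int_{I^sM}A\to\Tot\big(\lim_sC^\bullet(I^sM)\big).\]
By (\ref{cobar}), each $C^q$ sends decomposable maps to null maps. Hence $\lim_sC^q(I^sM)\simeq0$ for all $q$, and the third term vanishes.
\end{proof}

\begin{ex}\label{trivial algebra}
If $A$ is trivial, the maps in the tower $\int_{I^sM}A$ are null by (\ref{assoc}). So $\kappa_M$ is an equivalence for every $M$.
\end{ex}

\begin{rmk}\label{tq}
The $\TQ$-completion of $A$ is $\Tot\,(\ep^*\ep_!)^{\bullet+1}A$. The proof of Theorem \ref{fiber} applies equally to the map
\[\int_MA\to\Tot\int_M(\ep^*\ep_!)^{\bullet+1}A.\]
Indeed, by (\ref{assoc}), each cosimplicial term is an exact functor of $\ep_!M$. The map is an equivalence for $M=\ep^*S$, because $\ep_!$ splits the resolution of $A$. Taking $M=P_1$, we see that $A$ is $\TQ$-complete if and only if $\kappa_{P_1}$ is an equivalence.
\end{rmk}

A tower $(G_s)$ in an abelian category is \emph{pro-zero} if for each $s$ some map $G_{s'}\to G_s$ is zero. If $G'_s\to G_s\to G''_s$ is exact and the outer towers are pro-zero, then so is the middle one. We call a tower $(Z_s)$ in $\cV$ \emph{pro-trivial} if $(\pi_jZ_s)$ is pro-zero for every $j$. Pro-trivial towers are thus closed under shifts and extensions.

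\begin{lem}\label{limit}
A pro-trivial tower $(Z_s)$ of $c$-connective objects has limit zero.
\end{lem}
\begin{proof}
The tower $(\pi_jZ_s)$ has a cofinal subtower with null maps, so its limit in $\cV$ is zero. By induction on $d$, we get $\lim_s\tau_{\leq d}Z_s\simeq0$. Hence $\lim_sZ_s\simeq\lim_d\lim_s\tau_{\leq d}Z_s\simeq0$.
\end{proof}

\subsection{Splendid Modules}
\begin{defn}
A symmetric sequence $S$ is \emph{eventually highly connective} if it is uniformly bounded below and, for each $d$, all but finitely many $S(n)$ are $d$-connective. A connective operad $\cO$ is \emph{splendid} if $\B\cO$ is eventually highly connective. A right module $M$ is \emph{splendid} if it is uniformly bounded below and $\ep_!M$ is eventually highly connective.
\end{defn}

\begin{ex}
The commutative operad is splendid, since its bar construction in arity $n$ is a sum of $(n-1)$-spheres \cite{Ching}. For $\cE_n$, see Lemma \ref{disks splendid}. Over a connective operad, any sum of modules $P_n$ with $n$ bounded is splendid. Splendid modules are closed under fibers and extensions.
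\end{ex}

\begin{lem}\label{splendid}
Let $\cO$ be splendid.
\begin{enumerate}[(1)]
\item If $S$ is eventually highly connective, then $\ep^*S$ is splendid. If $M$ is splendid, then so is $IM$.
\item If $M$ is connective and splendid, then for some $K$ there is a map to $M$, surjective on $\pi_0$, from a sum of modules $P_n$ with $n\leq K$.
\item For some $K$, every operation is a sum of trees whose vertices have at most $K$ inputs.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{assoc}), $(\ep_!\ep^*S)(n)$ is a sum of terms
\[S(j)\otimes\B\cO(n_1)\otimes\cdots\otimes\B\cO(n_j),\qquad n_1+\cdots+n_j=n.\]
In each term, either $j\geq\sqrt n$ or some $n_i\geq\sqrt n$. Since $\B\cO$ is connective and $S$ is uniformly bounded below, the connectivity tends to infinity with $n$. So $\ep^*S$ is splendid. Taking $S=\ep_!M$ gives the rest of (1).

For (2), choose $K$ so that $\pi_0\ep_!M$ vanishes above arity $K$. By Lemma \ref{hurewicz}(2) and induction on arity, $\pi_0M$ is generated in arities at most $K$.

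Now apply (2) to $IP_1$, which is the part of $\cO$ in arities at least $2$. It shows that an operation of arity $m$ is a sum of composites $\mu(\nu_1,\dots,\nu_n)$ with $2\leq n\leq K$. Each $\nu_j$ has arity less than $m$, so (3) follows by induction.
\end{proof}

For splendid modules, the Adams filtration and the arity filtration $M_{\leq k}$ give the same completion.

\begin{prop}\label{arity}
If $\cO$ and $M$ are splendid and $A$ is connective, then $\kappa_M$ is equivalent to the map $\int_MA\to\lim_k\int_{M_{\leq k}}A$.
\end{prop}
\begin{proof}
Let $M_{>k}$ be the fiber of $M\to M_{\leq k}$. Since $\kappa_{M_{\leq k}}$ is an equivalence, it suffices to show that $\lim_kC^q(M_{>k})\simeq0$ for each $q$. We have $C^q(M_{>k})=\ep_!M_{>k}\circ U$ with $U$ connective. So the terms of this tower have a common lower bound on their connectivity.

The module $M_{\leq k}$ is a finite extension of trivial modules concentrated in one arity \cite[Lem.~6.3]{Amabel}. By Lemma \ref{splendid}, it is splendid, and therefore so is $M_{>k}$. The map $\ep_!M_{>k'}\to\ep_!M_{>k}$ factors through the part of its target in arities above $k'$. For fixed $k$, the connectivity of this part tends to infinity with $k'$. The tower is thus pro-trivial, and Lemma \ref{limit} applies.
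\end{proof}

For $M=P_1$, this identifies the target of $\kappa_M$ with the nilcompletion of $A$. Such comparisons were known when $\ep_!A$ is $0$-connected \cite{SchTaylor} and for operads with good completion \cite{Heuts}. For manifolds, compare \cite[Cor.~2.1.10]{PKD}.

\section{Postnikov Filtration on Algebras}\label{algebras}
We now show that large forests act by zero on the low homotopy of the tensor powers of a nilpotent algebra.

\begin{convention}
In this section, $\cO$ and $A$ are connective.
\end{convention}

An operation $\mu$ of arity $k$ induces maps $\mu_*\colon(\pi_0A)^{\otimes k-1}\otimes\pi_iA\to\pi_iA$. The set of operations is closed under permuting inputs, so nothing is lost by placing $\pi_iA$ last.

\begin{defn}\label{nilpotent}
The algebra $A$ is \emph{$\pi_*$-nilpotent} if each $\pi_iA$ has a finite filtration
\[\pi_iA=G_i^0\supset G_i^1\supset\cdots\supset G_i^{\ell_i}=0\]
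such that every operation carries $(\pi_0A)^{\otimes k-1}\otimes G_i^t$ into $G_i^{t+1}$. It is \emph{nearly abelian} if there is $w\geq1$ such that, for all operations $\mu_1,\dots,\mu_w$, the map
\[\mu_1\otimes\cdots\otimes\mu_w\colon A^{\otimes(k_1+\cdots+k_w)}\to A^{\otimes w}\]
is zero on $\pi_0$.
\end{defn}

The lengths $\ell_i$ need not be bounded, and the $\pi_iA$ need not be finitely generated.

\begin{ex}\label{rings}
Both conditions hold if $\pi_0A=0$. They also hold if $\pi_0\cO(k)=0$ for all $k\geq2$.

An $\cE_n$-algebra in $\Mod_R$ is $\pi_*$-nilpotent if and only if the nonunital ring $\fm=\pi_0A$ is nilpotent: take $G_i^t=\sum_{a+b=t}\fm^a(\pi_iA)\fm^b$. Over a field, it is nearly abelian if and only if $\fm^2=0$. In $\Spt$ the condition is weaker. For instance, the ring $2\mathbb{Z}/8\mathbb{Z}$ has a nonzero product, but it is nearly abelian with $w=2$.
\end{ex}

The \emph{height} of a forest is the largest number of vertices on a path from a leaf to a root.

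\begin{lem}\label{tall}
Let $A$ be $\pi_*$-nilpotent and let $d\geq0$. There is $L\geq1$ such that, for every forest of height at least $L$, the induced map $A^{\otimes m}\to A^{\otimes n}$ factors through a $(d+1)$-connective object.
\end{lem}
\begin{proof}
For a subobject $G\subset\pi_iA$, set
\[A\langle i,G\rangle=\fib\big(\tau_{\geq i}A\to\Sigma^i(\pi_iA/G)\big).\]
This is an $i$-connective object of $\cV$ over $A$, with $\pi_i$ equal to $G$. For an operation $\mu$ of arity $k$, consider
\[A^{\otimes k-1}\otimes A\langle i,G_i^t\rangle\to A^{\otimes k}\xrightarrow{\mu}A.\]
The source is $i$-connective, with $\pi_i$ equal to $(\pi_0A)^{\otimes k-1}\otimes G_i^t$. So the map lifts to $\tau_{\geq i}A$. The further composite to $\Sigma^i(\pi_iA/G_i^{t+1})$ is determined by its effect on $\pi_i$, which is zero. Hence the map lifts to $A\langle i,G_i^{t+1}\rangle$.

List these objects in order for $0\leq i\leq d$, identifying $A\langle i,0\rangle$ with $A\langle i+1,\pi_{i+1}A\rangle$. We obtain objects
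\[A=A_0,\ A_1,\ \dots,\ A_L=\tau_{\geq d+1}A\]
over $A$, where $L=\ell_0+\cdots+\ell_d$. We may assume $L\geq1$. By the first paragraph, an operation with one input restricted to $A_l$ lifts to $A_{l+1}$.

Given a forest of height at least $L$, choose a path starting at a leaf whose first $L$ vertices are $v_1,\dots,v_L$. By induction on $l$, the map to $A$ defined by the subtree with root vertex $v_l$ lifts to $A_l$. The map defined by the whole forest therefore factors through $A_L\otimes A^{\otimes r}$ for some $r\geq0$. This object is $(d+1)$-connective.
\end{proof}

\begin{prop}\label{estimate}
Let $A$ be $\pi_*$-nilpotent, let $d\geq0$, and let $H=\pi_dA^\otimes\colon h\cF\to\cV^\heartsuit$.
\begin{enumerate}[(1)]
\item If $A$ is nearly abelian, then $J^tH=0$ for some $t$.
\item If $\cO$ is splendid, then for every $N$ there is $t$ such that $J^tH(P_n)=0$ for all $n\leq N$.
\end{enumerate}
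\end{prop}
\begin{proof}
Take $L$ as in Lemma \ref{tall}, so that forests of height at least $L$ act by zero on $H$.

For (1), take $w$ as in Definition \ref{nilpotent} and set $t=Lw(d+1)$. Consider a forest of height less than $L$ with at least $t$ vertices. Some $w(d+1)$ of its vertices have the same distance from their roots, so no two of them lie on a common path from a leaf to a root. The forest therefore factors as
\[g\circ(\mu_1\otimes\cdots\otimes\mu_{w(d+1)}\otimes\id)\circ h\]
for forests $g$ and $h$. Divide the $\mu_j$ into $d+1$ groups of $w$. Each group defines a map to $A^{\otimes w}$ that has connective source and is zero on $\pi_0$. Such a map lifts to $\tau_{\geq1}(A^{\otimes w})$. So the map induced by the forest factors through
\[\big(\tau_{\geq1}(A^{\otimes w})\big)^{\otimes d+1}\otimes A^{\otimes r}\]
for some $r\geq0$. This object is $(d+1)$-connective, so the forest acts by zero on $H$.

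For (2), take $K\geq2$ as in Lemma \ref{splendid}(3) and set $t=NK^L+1$. A forest with at least $t$ vertices has at least $t$ leaves. Rewrite it as a sum of forests, with the same leaves and roots, whose vertices have at most $K$ inputs. Such a forest with at most $N$ roots and height less than $L$ has at most $NK^L$ leaves. So if there are at most $N$ roots, every term has height at least $L$ and acts by zero.
\end{proof}

\section{Proof of the Main Theorem}\label{main}
\subsection{Sufficient Conditions}
\begin{thm}\label{sufficient}
Let $\cO$ be connective and let $A$ be a connective, $\pi_*$-nilpotent $\cO$-algebra in $\cV$. Assume one of the following:
\begin{enumerate}[(1)]
\item $A$ is nearly abelian and $M$ is uniformly bounded below;
\item $\cO$ and $M$ are splendid.
\end{enumerate}
Then the tower $\int_{I^sM}A$ is pro-trivial, and $\kappa_M$ is an equivalence.
\end{thm}
\begin{proof}
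Let $\cM$ be the class of uniformly bounded below modules in case (1), and the class of splendid modules in case (2). By Lemmas \ref{hurewicz} and \ref{splendid}, $\cM$ is closed under $I$. Call an additive functor $Y\colon\cF\to\cV$ \emph{good} if the tower $I^sM\oF Y$ is pro-trivial for every $M\in\cM$. Good functors are closed under shifts and extensions.

First, let $H$ take values in the heart. If $J^1H=0$, then all maps in the tower $I^sM\oF H$ are null by Lemma \ref{heart}(1), so $H$ is good. By extensions, $H$ is good whenever $J^tH=0$ for some $t$.

Next, we show that $H=\pi_dA^\otimes$ is good. In case (1), this follows from Proposition \ref{estimate}(1). In case (2), fix $M\in\cM$ and a degree $j$. Choose $N$ so that $(\ep_!M)(n)$ is $(j+1)$-connective for $n>N$, and then choose $t$ as in Proposition \ref{estimate}(2). By Lemma \ref{heart}(2), $M\oF J^tH$ is $(j+1)$-connective. Hence
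\[\pi_j(M\oF H)\to\pi_j\big(M\oF(H/J^tH)\big)\]
is a monomorphism. Since $H/J^tH$ is good, it follows that
\[\pi_j(I^uM\oF H)\to\pi_j(M\oF H)\]
is zero for large $u$. The same argument applies with $I^sM\in\cM$ in place of $M$. So $H$ is good.

It follows that $\tau_{\leq e}A^\otimes$ is good for every $e$. Let $M\in\cM$ be $c$-connective. Then every $I^sM$ is $c$-connective, so $I^sM\oF\tau_{\geq e+1}A^\otimes$ is $(c+e+1)$-connective. For $j\leq c+e$, we obtain an isomorphism of towers
\[\pi_j\int_{I^sM}A\cong\pi_j\big(I^sM\oF\tau_{\leq e}A^\otimes\big).\]
As $e$ is arbitrary, $\int_{I^sM}A$ is a pro-trivial tower of $c$-connective objects. Lemma \ref{limit} and Theorem \ref{fiber} complete the proof.
\end{proof}

\subsection{Necessary Conditions}
In this subsection, $\cV=\Mod_R$. We say that a class in $\pi_i\int_MA$ has \emph{depth at least $t$} if it lifts to $\pi_i\int_{I^tM}A$.

\begin{lem}\label{depth}
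Let $N_t\to\cdots\to N_0=M$ be decomposable maps. Then every class in the image of $\pi_i\int_{N_t}A\to\pi_i\int_MA$ has depth at least $t$. In particular, this holds for the image of a forest with $t$ vertices.
\end{lem}
\begin{proof}
Suppose $N_s\to M$ has been lifted to $I^sM$. The composite $N_{s+1}\to I^sM$ is decomposable. By adjunction, it becomes null in $\ep^*\ep_!I^sM$, so it lifts to $I^{s+1}M$. The first claim follows by induction. A forest with $t$ vertices is a composite of $t$ forests with one vertex, and each of these is decomposable.
\end{proof}

The next argument is a variant of Emmanouil's characterization of the Mittag-Leffler condition \cite{Emmanouil}.

\begin{lem}\label{diverge}
Fix $i$. Suppose that for every $t\geq1$ we have a module $M_t$ and a nonzero class of depth at least $t$ in $\pi_i\int_{M_t}A$. Then $\kappa_M$ is not an equivalence for $M=\bigoplus_tM_t$.
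\end{lem}
\begin{proof}
Let $G_{s,t}=\pi_i\int_{I^sM_t}A$, with transition maps $p$, so that $\pi_i\int_{I^sM}A=\bigoplus_tG_{s,t}$. Choose $g_t\in G_{t,t}$ with $p^tg_t\neq0$.

Suppose $\kappa_M$ is an equivalence. By Theorem \ref{fiber}, the endomorphism $\delta$ of $\prod_s\bigoplus_tG_{s,t}$ given by $(\delta x)_s=x_s-px_{s+1}$ is bijective. Hence $\delta$ is also bijective on each retract $\prod_sG_{s,t}$. Let $y$ have components $y_{t,t}=g_t$ and all others zero, and solve $\delta x=y$. For fixed $t$, uniqueness forces $x_{s,t}=p^{t-s}g_t$ for $s\leq t$ and $x_{s,t}=0$ for $s>t$. Then $x_0\in\bigoplus_tG_{0,t}$ has infinitely many nonzero components, which is impossible.
\end{proof}

\begin{thm}\label{necessary}
Let $\cO$ be connective and let $A$ be a connective $\cO$-algebra in $\Mod_R$.
\begin{enumerate}[(1)]
\item If $\kappa_M$ is an equivalence for $M=\bigoplus_{t\geq1}P_1$, then $A$ is $\pi_*$-nilpotent.
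\item If $\kappa_M$ is an equivalence for $M=\bigoplus_{t\geq1}P_t$, then $A$ is nearly abelian.
\end{enumerate}
\end{thm}
\noindent Both modules are connective and the first is splendid, so this gives part (3) of the Main Theorem.
\begin{proof}
Set $G_i^0=\pi_iA$, and let $G_i^{t+1}$ be the span of the images of $(\pi_0A)^{\otimes k-1}\otimes G_i^t$ under all operations. This is a decreasing filtration. The module $G_i^t$ is spanned by classes in the images of trees with $t$ vertices, so its elements have depth at least $t$. If $A$ is not $\pi_*$-nilpotent, there is $i$ with $G_i^t\neq0$ for all $t$. Now apply Lemma \ref{diverge} with $M_t=P_1$.

If $A$ is not nearly abelian, then for every $t$ some forest $\mu_1\otimes\cdots\otimes\mu_t$ has nonzero image in $\pi_0(A^{\otimes t})$. Apply Lemmas \ref{depth} and \ref{diverge} with $M_t=P_t$.
\end{proof}

\begin{thm}\label{field}
Let $\cO$ be connective, let $R$ be a field, and let $A$ be any $\cO$-algebra in $\Mod_R$.
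\begin{enumerate}[(1)]
\item $\kappa_M$ is an equivalence for all $M$ if and only if $A$ is trivial.
\item $\kappa_M$ is an equivalence for all uniformly bounded below $M$ if and only if either $A$ is trivial, or $A$ is connective and $\pi_*$-nilpotent and all operations vanish on $\pi_0A$.
\end{enumerate}
\end{thm}
\begin{proof}
Over a field, tensor products of nonzero classes are nonzero. So a connective algebra is nearly abelian exactly when all operations vanish on $\pi_0$. By Example \ref{trivial algebra} and Theorems \ref{sufficient} and \ref{necessary}, it remains to prove the following. If $A$ is not trivial, then $\kappa_M$ fails to be an equivalence for some $M$, and $M$ can be chosen connective if $A$ is not connective.

Suppose the unit $A\to\ep^*\ep_!A$ were injective on homotopy groups. Let $V$ be the underlying object of $A$, and choose a retraction $r\colon\ep_!A\to V$ in $\Mod_R$. The composite of the unit with $\ep^*r$ would be an equivalence of algebras $A\simeq\ep^*V$. As $A$ is not trivial, the unit therefore kills a nonzero class $y\in\pi_bA$.

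The underlying map of the unit is $\int_{P_1}A\to\int_{\ep^*\ep_!P_1}A$, so $y$ lifts to $\int_{IP_1}A$. The map
\[(IP_1)^{\otimes t}\otimes P_u\to P_{t+u}\]
is a composite of $t$ decomposable maps. Hence, for any nonzero homogeneous $x\in\pi_*A$, the class $y^{\otimes t}\otimes x^{\otimes u}$ is nonzero and has depth at least $t$.

Taking $u=0$, Lemma \ref{diverge} applies in degree $0$ with $M_t=\Sigma^{-tb}P_t$. If $A$ is not connective, take $x$ of degree $-a<0$ and choose $u_t\geq0$ with $u_ta\geq tb$. Then the lemma applies in degree $0$ to the connective modules $M_t=\Sigma^{u_ta-tb}P_{t+u_t}$.
\end{proof}

\subsection{Consequences}
We first weaken the hypotheses on the operad and the module. The case $r=1$ below concerns the same algebras as \cite[Cor.~6.6]{Amabel}.

\begin{cor}\label{slope}
Let $r,c\in\mathbb{Z}$. Suppose that $A$ is an $r$-connective algebra in $\cV$, that $\cO(n)$ is $(1-r(n-1))$-connective for $n\geq2$, and that $M(n)$ is $(c-rn)$-connective for all $n$. Then $\kappa_M$ is an equivalence.
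\end{cor}
\begin{proof}
The sequence $E=\Sigma^r\Otriv$ is invertible for the composition product. Set
\[\cO'=E^{-1}\circ\cO\circ E,\qquad M'=M\circ E,\qquad A'=E^{-1}\circ A=\Sigma^{-r}A.\]
This change preserves trivial modules and two-sided bar complexes. So it identifies the tower $\int_{I^sM}A$ with $\int_{I^sM'}A'$. Now $A'$ is connective, $M'(n)\simeq\Sigma^{rn}M(n)$ is $c$-connective, and $\cO'(n)\simeq\Sigma^{r(n-1)}\cO(n)$ is $1$-connective for $n\geq2$. By Example \ref{rings} and Theorem \ref{sufficient}(1), the tower has limit zero. Apply Theorem \ref{fiber}.
\end{proof}

\begin{rmk}
For $r=1$, the bound $c-n$ cannot be replaced by $-n-\phi(n)$ for any nondecreasing unbounded function $\phi$. To see this, let $A$ be the free $\cE_1$-algebra over a field on a class $x$ of degree $1$. Choose $n_t\geq t$ with $\phi(n_t)\geq t$, and set $M_t=\Sigma^{-n_t-t}P_{n_t}$. Then $\bigoplus_tM_t$ is $(-n-\phi(n))$-connective in arity $n$. Lemma \ref{diverge} applies in degree $0$ to the classes $(x^2)^{\otimes t}\otimes x^{\otimes(n_t-t)}$.
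\end{rmk}

We turn to the conjecture in \cite[\S1]{SchFib}. A map of algebras $A'\to A''$ is \emph{principal} if it is the fiber of a map from $A''$ to a trivial algebra. If a connective algebra $A$ has a principally refined Postnikov tower, then each map $\tau_{\leq i}A\to0$ is a finite composite of principal maps. This is the only property of such towers that we use.

\begin{cor}\label{postnikov}
Let $\cO$ be splendid. Every connective, $\pi_*$-nilpotent $\cO$-algebra $A$ in $\cV$ is $\TQ$-complete. It is also nilcomplete, meaning that $A\simeq\lim_k\cO_{\leq k}\circ_\cO A$. In particular, this holds for every connective algebra in $\Mod_R$ with a principally refined Postnikov tower.
\end{cor}
\begin{proof}
The first two claims follow from Theorem \ref{sufficient}(2) for $M=P_1$, together with Remark \ref{tq} and Proposition \ref{arity}.

Let $A'\to A''$ be the fiber of a map $A''\to\ep^*V$. The kernel of $\pi_iA'\to\pi_iA''$ is the image of $\pi_i\Omega V$. The action of loops on the fiber is a map of algebras $A'\times\Omega\ep^*V\to A'$. It restricts to the identity on the first factor and to the connecting map on the second. In a product of algebras, an operation vanishes on homotopy classes that do not all come from the same factor. So $\pi_0A'$ acts by zero on the kernel of $\pi_iA'\to\pi_iA''$.

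Now let $\tau_{\leq i}A=A^{(\ell)}\to\cdots\to A^{(0)}=0$ be principal maps. By the above, the filtration $G_i^t=\ker(\pi_iA\to\pi_iA^{(t)})$ satisfies Definition \ref{nilpotent}.
\end{proof}

The following example shows that the hypothesis on $\cO$ cannot be removed from Corollary \ref{postnikov} or from Theorem \ref{sufficient}(2).

\begin{ex}\label{counter}
Let $\cO$ be the suspension spectrum of the operad of planar rooted trees with numbered leaves, in which every vertex has at least two inputs. Removing the root vertex of a tree leaves an ordered list of at least two trees. So the corollas define an equivalence of right modules
\[\bigoplus_{n\geq2}P_n\xrightarrow{\ \sim\ }IP_1.\]
Let $A=(x)/(x^3)\subset\mathbb{Q}[x]/(x^3)$, concentrated in degree $0$, with each tree acting by the product of its inputs. The class $(x^2)^{\otimes n}\in\pi_0\int_{P_n}A$ is nonzero and has depth at least $n$. By Lemma \ref{diverge}, $\kappa_{IP_1}$ is not an equivalence. By Theorem \ref{fiber}, $\kappa_{P_1}$ has the same fiber. Hence $A$ is not $\TQ$-complete.

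Nevertheless, the Postnikov tower of $A$ has a principal refinement. Adjoin to $A$ a basis element $e$ of degree $1$, with $de=x^2$ and all products involving $e$ equal to zero. The resulting commutative dg algebra is quasi-isomorphic to the trivial algebra $\mathbb{Q}x$. It surjects onto the trivial algebra $\mathbb{Q}e$ with kernel $A$. So both maps $A\to\mathbb{Q}x\to0$ are principal, and they remain so after restriction to $\cO$.
\end{ex}

\appendix
\section{The Little Disks Operad}
Let $\cE_n$ be the suspension spectrum of the nonunital little $n$-disks operad, with $n\geq1$. A framed $n$-manifold $X$ defines a right module $\mathbb{E}_X$ with $\mathbb{E}_X(k)\simeq\Sigma^\infty_+\mathsf{Conf}_k(X)$ for $k\geq0$. The object $\int_{\mathbb{E}_X}A$ is the usual factorization homology of $X$ with coefficients in the augmented algebra $\mathbf{1}\oplus A$; see \cite[App.~A]{Amabel}. If $X$ is a disjoint union of copies of $\mathbb{R}^n$, then $\mathbb{E}_X\simeq\bigoplus_TP_{|T|}$, where $T$ runs over the finite sets of components of $X$. As in \cite{Amabel}, our statements concern the operadic arrow $\kappa$. We do not compare it with the geometric arrow of \cite{PKD}.

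\begin{lem}\label{disks splendid}
The operad $\cE_n$ is splendid. If $X$ has the homotopy type of a finite complex, then $\mathbb{E}_X$ is splendid.
\end{lem}
\begin{proof}
By \cite{ChingSalvatore}, the finite spectrum $\B\cE_n(k)$ is dual to $\Sigma^{-n(k-1)}\cE_n(k)$. The homology of $\cE_n(k)$ is free and lies in degrees at most $(n-1)(k-1)$. So $\B\cE_n(k)$ is $(k-1)$-connective.

Work in $\Sseq(\Spt)$ with Day convolution. Then $\ep_!\mathbb{E}_X$ is the factorization homology of $X$ with coefficients in the trivial square-zero algebra $C=\mathbf{1}\oplus\Otriv$. As $C$ is commutative, this is the tensor $X\otimes C$ in commutative algebras \cite[Prop.~5.1]{AF}. Choose a finite simplicial set $X_\bullet$ modeling $X$. Then $\ep_!\mathbb{E}_X$ is the realization of $[q]\mapsto C^{\otimes X_q}$. The $q$th term is connective and vanishes in arities above the cardinality of $X_q$. So if $k$ exceeds the cardinality of $X_d$, the spectrum $(\ep_!\mathbb{E}_X)(k)$ is $(d+1)$-connective.
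\end{proof}

\begin{thm}
Let $A$ be a connective $\cE_n$-algebra in $\Mod_R$, and let $\fm=\pi_0A$.
\begin{enumerate}[(1)]
\item If the ring $\fm$ is nilpotent, then $\kappa_{\mathbb{E}_X}$ is an equivalence for every framed $n$-manifold $X$ with the homotopy type of a finite complex.
\item If $R$ is a field and $\kappa_{\mathbb{E}_X}$ is an equivalence for $X=\mathbb{R}^n\sqcup\mathbb{R}^n$, then $\fm$ is nilpotent.
\item If $R$ is a field, then $\kappa_{\mathbb{E}_X}$ is an equivalence for all framed $n$-manifolds $X$ if and only if $\fm^2=0$.
\end{enumerate}
\end{thm}
\noindent For example, (1) applies to the augmentation ideal of $C_*(G;\mathbb{F}_p)$ for any $n$-fold loop space $G$ such that $\pi_0G$ is a finite $p$-group.
\begin{proof}
Part (1) follows from Example \ref{rings}, Lemma \ref{disks splendid} and Theorem \ref{sufficient}(2). In (3), sufficiency is Theorem \ref{sufficient}(1). For necessity, let $X$ be a countably infinite disjoint union of copies of $\mathbb{R}^n$. Then $\bigoplus_tP_t$ is a retract of $\mathbb{E}_X$, and Theorem \ref{necessary}(2) applies.

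In (2), the arrows $\kappa_{P_1}$ and $\kappa_{P_2}$ are equivalences. By Theorem \ref{fiber} and the Milnor sequence, the towers $\pi_0\int_{I^sP_r}A$ have vanishing $\lim$ and $\lim^1$ for $r=1,2$. For a connective module $N$, let $D^t(N)\subset\pi_0\int_NA$ be the subspace of classes of depth at least $t$. We claim that, for $r\geq1$,
\[D^t(P_r)=\sum_{\substack{a_1+\cdots+a_r=r+t\\ a_j\geq1}}\fm^{a_1}\otimes\cdots\otimes\fm^{a_r}.\]
The inclusion $\supset$ is Lemma \ref{depth}. By Lemma \ref{hurewicz}, $I^tP_r$ is connective and vanishes below arity $r+t$. So it receives a map, surjective on $\pi_0$, from a sum of modules $P_m$ with $m\geq r+t$. This map has connective fiber, so it stays surjective on $\pi_0$ after applying $\int_{(-)}A$. This gives the inclusion $\subset$.

The tower $D^t(P_2)$ is a quotient of a tower with vanishing $\lim^1$, so its $\lim^1$ vanishes too. Therefore
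\[\fm\otimes\fm\to\lim_t\,(\fm\otimes\fm)/D^t(P_2)\]
is surjective. Suppose the powers of $\fm$ never stabilize, and choose $x_s\in\fm^s\setminus\fm^{s+1}$ for every $s\geq1$. Let $z\in\fm\otimes\fm$ map to the convergent series $\sum_sx_s\otimes x_s$. The image of $z$ in $(\fm/\fm^{u+1})^{\otimes2}$ is $\sum_{s\leq u}x_s\otimes x_s$, which is a tensor of rank $u$. This cannot hold for all $u$, since $z$ has finite rank. Hence $\fm^a=\fm^{a+1}$ for some $a$, and $D^t(P_r)$ is independent of $t$ for $t\geq ra$.

Fix $s$. By Lemma \ref{splendid}, there is a map with connective fiber to $I^sP_1$ from a sum of modules $P_r$, with $r\geq1$ bounded. Since $I^t$ preserves connectivity, $D^t(I^sP_1)$ is the image of the corresponding sum of the $D^t(P_r)$. It is therefore independent of $t$ for large $t$. This says that the tower $\pi_0\int_{I^sP_1}A$ is Mittag-Leffler. Its limit is zero, so it is pro-zero. Thus $\fm^{t+1}=D^t(P_1)=0$ for large $t$.
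\end{proof}

\end{document}
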